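\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{A solution of Cassels's problem on thin additive bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A=\{a_1<a_2<\cdots\}$ of nonnegative integers is a basis of order $h$ if every nonnegative integer is a sum of $h$ of its elements. In 1957 Cassels constructed bases of every order $h\geq 2$ with $a_n=\lambda n^h+O(n^{h-1})$, and asked whether the error term can be $o(n^{h-1})$. The answer is shown to be yes. For every $h\geq 2$ and every sufficiently small $\lambda>0$ there is a basis of order $h$ with
$a_n=\lambda n^h+O\left(n^{h-1}(\log\log n/\log n)^{1/4}\right)$.
\end{abstract}

\maketitle

\section{An approximation problem for infinite bases}

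We write $\N_0$ for the set of nonnegative integers and $\lfloor x\rfloor$ for the integer part of $x$. Fix an integer $h\geq 2$. The {\em $h$-fold sumset} of a set $A\subseteq\N_0$ is
\[
hA=\{x_1+\cdots+x_h : x_1,\ldots,x_h\in A\}.
\]
We say that $A$ is a {\em basis of order $h$} if $hA=\N_0$, and an {\em asymptotic basis of order $h$} if $\N_0\setminus hA$ is finite. The elements of $A$ will be listed in increasing order, $a_1<a_2<\cdots$.

If $A$ is a basis of order $h$, then each nonnegative integer less than $a_{n+1}$ is a sum of $h$ of the numbers $a_1,\ldots,a_n$. Hence
\[
a_{n+1}\leq n^h .
\]
The basis is {\em thin} if, in the other direction, $a_n\gg n^h$ for large $n$. The question of the existence of thin bases goes back to Rohrbach~\cite{rohrbach}, and was settled by Raikov~\cite{raikov} and St\"ohr~\cite{stohr}. For example, let $A_i$ consist of the nonnegative integers whose nonzero binary digits occur only in positions congruent to $i$ modulo $h$. Then $A_0\cup\cdots\cup A_{h-1}$ is a basis of order $h$, and
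\[
n^h\ll a_n\ll n^h .
\]
This set is very unevenly distributed, and the ratio $a_n/n^h$ has no limit.

Cassels~\cite{cassels} discovered that a thin basis can grow regularly. For every $h\geq 2$ he constructed a basis of order $h$ such that
\begin{equation}\label{eq:cassels}
a_n=\lambda n^h+O\left(n^{h-1}\right)
\end{equation}
for some $\lambda>0$. Here the error term has the same order as the distance between consecutive numbers $\lambda n^h$. Cassels asked whether there is an asymptotic basis of order $h$ with
\begin{equation}\label{eq:problem}
a_n=\lambda n^h+o\left(n^{h-1}\right).
\end{equation}
Nathanson records the problem in~\cite{nath-problems}, and states it for bases in his exposition~\cite{nath-cassels} of Cassels's work. Condition~\eqref{eq:cassels} only fixes the counting function of $A$ up to a bounded error. Condition~\eqref{eq:problem} confines $A$ to a union of short intervals, of total density zero, with one element in each interval.

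The constants that occur for thin bases have been studied by Hofmeister~\cite{hofmeister}, Blomer~\cite{blomer}, and Grekos, Haddad, Helou, and Pihko~\cite{ghhp}. For finite cyclic groups the best constant was recently found by Jia and Shen~\cite{jia-shen}, who adapt constructions of Davis. As far as we know, the error term in~\eqref{eq:cassels} has not been improved for any $h$. We shall construct, for every $h\geq 2$ and every sufficiently small $\lambda>0$, a basis of order $h$ with
\[
a_n=\lambda n^h+O\left(n^{h-1}\left(\frac{\log\log n}{\log n}\right)^{1/4}\right).
\]
This solves Cassels's problem in both of its forms. The gaps of this basis satisfy
\[
a_{n+1}-a_n\sim h\lambda n^{h-1}.
\]
The precise statement, which allows an arbitrary second term $\mu n^{h-1}$, is Theorem~\ref{thm:main}.

\section{Progressions and complete residue systems}

We begin with the classical way of covering an interval by the sum of two small sets. Suppose that a finite set $P$ of integers meets every residue class modulo $d$. Then every integer $N$ can be written as
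\[
N=p+id,\qquad p\in P,\quad i\in\Z,
\]
and $|i|$ is small when $N$ is close to all of $P$. Thus the sum of $P$ and a sufficiently long progression with difference $d$ contains a long interval.

Cassels builds a basis from finite arithmetic progressions, in such a way that consecutive elements $c<c'$ satisfy $c'-c\gg c^{1-1/h}$; see~\cite{nath-cassels}. If $\lambda$ is small, then distinct large elements of this basis are nearest to distinct numbers $\lambda n^h$. Supplying new elements for the unused values of $n$ gives~\eqref{eq:cassels}. This argument does not control where an element falls between two consecutive numbers $\lambda n^h$.

To gain that control, we take for $P$ a rounded progression, whose difference can be adjusted by very small amounts. Let $d$ and $J$ be positive integers. We call an integer $e$ {\em $d$-complete} if the numbers
\[
\lfloor je/J\rfloor,\qquad j=0,1,\ldots,J-1,
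\]
meet every residue class modulo $d$. The value of $J$ will be clear from the context.

\begin{lemma}\label{lem:complete}
If $e$ is not $d$-complete, then there is a reduced fraction $a/q$ such that
\begin{equation}\label{eq:near}
1\leq q<2d\qquad\text{and}\qquad \left|e-\frac{Jda}{q}\right|\leq\frac dq .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=e/(Jd)$. By Dirichlet's approximation theorem there is a reduced fraction $a/q$ with $1\leq q\leq J$ and
\[
\alpha=\frac aq+\delta,\qquad |\delta|<\frac1{qJ}.
\]
This gives the second inequality in~\eqref{eq:near}. It remains to show that $e$ is $d$-complete if $q\geq 2d$.

Let $0\leq c<d$. The interval $[c/d,(c+1)/d)$ has length at least $2/q$, and so it contains two consecutive fractions $i/q$ and $(i+1)/q$. Choose $0\leq j<q$ such that $ja\equiv i\pmod q$ if $\delta\geq0$, and $ja\equiv i+1\pmod q$ if $\delta<0$. Since $|j\delta|<1/q$, the number $j\alpha$ is congruent modulo 1 to a point of $[i/q,(i+1)/q]$. Therefore
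\[
\lfloor je/J\rfloor=\lfloor dj\alpha\rfloor\equiv c\pmod d. \qedhere
\]
\end{proof}

Let $E$ be another positive integer, and let $\theta$ be real. We call the pair $(\theta,d)$ {\em resonant} if there are integers $a$ and $q$ such that
\[
1\leq q\leq J/E\qquad\text{and}\qquad |q\theta-ad|\leq 2 .
\]
In the absence of resonance, many differences $e/J$ close to $\theta$ can be used.

\begin{lemma}\label{lem:many}
Suppose that $J\geq 32d$ and that $(\theta,d)$ is not resonant. Then the interval $[J\theta-E,J\theta+E)$ contains at least $E$ integers that are $d$-complete.
\end{lemma}

We postpone the proof, which is a count of fractions, to the Appendix.

\section{Progressions with many differences}

We first solve a finite problem, in which the summands have order of magnitude $X^h$. Let $1/2\leq w\leq 1$. A {\em track} is a set of real numbers of the form $\beta+w\Z$. We shall replace the numbers $\xi^h$, for $\xi$ in a bounded number of tracks, with nearby integers whose $h$-fold sums cover a long interval.

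Here is the plan. We use $h-2$ summands to fix the lowest digits of the number to be represented, as Raikov and St\"ohr do. The other two summands come from an exact progression and a rounded progression. In terms of a large unit $Q$, their differences are $d$ and $e/J$. Both differences must follow the changing gaps between the numbers $\xi^h$, so many values of $d$ and $e$ occur. The difficulty is that the set of usable $e$ depends on $d$, whereas we can afford to lose only a bounded factor in the number of summands. We therefore reserve one digit of the residue modulo $Q$ for each $d$. In that digit the rounded progression records the rank of $e$ among the $d$-complete integers. The device of giving each of many constraints its own coordinate occurs, in a different form, in recent constructions of bases for finite groups; see Li, Li, and Luo~\cite[Section 3]{lll} and the work cited there.

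Until the end of the proof of Proposition~\ref{prop:finite}, the integer $X$ is sufficiently large in terms of $h$, and implied constants depend only on $h$. Let
\[
L=\left\lfloor\frac12\left(\frac{\log X}{\log\log X}\right)^{1/4}\right\rfloor
\]
and
\[
m=L^2,\qquad J=128m^2,\qquad E=2^{4h+8}L,\qquad S=17^{h+2}Em .
\]
These numbers are bounded by a fixed power of $\log X$. Since $\log E\leq\log\log X$, we have
\begin{equation}\label{eq:digits}
E^{4m^2}=\exp\left(4L^4\log E\right)\leq X^{1/4}.
\end{equation}
Completeness and resonance now refer to these values of $J$ and $E$. The next lemma shows that two choices of $d$ are enough to avoid resonance, and the one after it provides a large supply of differences.

\begin{lemma}\label{lem:two}
Let $d$ be an integer with $2m^2<d\leq 3m^2$. Suppose that
\[
5m\leq\theta_1\leq\theta_0\leq 16^hm\qquad\text{and}\qquad\theta_0-\theta_1\leq 6/m.
\]
Then the pairs $(\theta_0,d)$ and $(\theta_1,d+6)$ are not both resonant.
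\end{lemma}

\begin{lemma}\label{lem:pairs}
Let $T$ be the number of pairs of integers $(k,d)$ such that
\[
m<k\leq 2m,\qquad 2m^2<d\leq 3m^2,\qquad \gcd\left(k,d(d+6)\right)=1.
\]
Then $m^3/3\leq T\leq m^3$.
\end{lemma}

Both lemmas are proved in the Appendix. Let
\[
r_0=1152\,h^2\,17^{h+2}\qquad\text{and}\qquad r=2r_0+h-1.
\]

\begin{proposition}\label{prop:finite}
Let $1/2\leq w\leq1$, and let $\Omega$ be the union of $r$ pairwise disjoint tracks with difference $w$. There is a function $f:\Omega\cap[X,32X)\to\Z$ such that
\begin{equation}\label{eq:error}
f(\xi)=\xi^h+O\left(X^{h-1}/L\right)
\end{equation}
and such that every integer $N$ with $(8X)^h\leq N\leq(16X)^h$ is a sum of $h$ values of~$f$.
\end{proposition}

\begin{proof}
List the pairs of Lemma~\ref{lem:pairs} as $(k_t,d_t)$ for $0\leq t<T$. Let $R$ be the least multiple of $E^{4m^2}$ that is at least $hwX/(mT)$, and define
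\[
F=X^{h-2},\qquad Q=FTR,\qquad \theta(\xi)=\frac{hw\xi^{h-1}}{Q}.
\]
By~\eqref{eq:digits} we have $R\sim hwX/(mT)$. Together with Lemma~\ref{lem:pairs}, this gives
\begin{equation}\label{eq:sizes}
\frac{5m}6\leq\theta(X)\leq m,\qquad R\leq\frac{6hX}{m^4},\qquad
\frac{X^{h-1}}m\leq Q\ll\frac{X^{h-1}}m .
\end{equation}
In particular, $EQ\ll X^{h-1}/L$. To obtain~\eqref{eq:error} it is enough to check that
\begin{equation}\label{eq:error2}
f(\xi)=\xi^h+O(EQ).
\end{equation}

The function $\theta$ measures, in the unit $Q$, the gap between the $h$th powers of neighboring points of a track. Indeed, for $X\leq\xi\leq 32X$ and real $y$ with $|y|\leq X^{1/4}$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
(\xi+yw)^h=\xi^h+yQ\theta(\xi)+O(Q)
\qquad\text{and}\qquad
|\theta(\xi+yw)-\theta(\xi)|\leq\frac1J .
\end{equation}

We define $f$ on three disjoint families of tracks. At any point where no value is specified below, we put $f(\xi)=\lfloor\xi^h\rfloor$.

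\subsubsection*{The lowest digits}
Use one track for each $i$ with $0\leq i<h-2$; there are none if $h=2$. Such a track has at least $X$ points in $[X,2X]$. Index $X$ of them by $c=0,1,\ldots,X-1$. At the point $\xi$ with index $c$, define the integer $f(\xi)$ by
\[
\xi^h-F<f(\xi)\leq\xi^h,\qquad f(\xi)\equiv cX^i\pmod F .
\]
Since $F\leq Q$, these values satisfy~\eqref{eq:error2}. They lie between $0$ and $(2X)^h$. By expansion in base $X$, every residue class modulo $F$ contains a sum of $h-2$ of them.

\subsubsection*{The rounded progressions}
For $e\geq1$ and $1\leq d<4m^2$, let $\sigma_d(e)$ be the least nonnegative residue modulo $E$ of the number of $d$-complete integers in $[1,e]$. Define
\[
\sigma(e)=\sum_{d=1}^{4m^2-1}\sigma_d(e)E^d .
\]
Then $0\leq\sigma(e)<E^{4m^2}\leq R$.

Take one more track, and let $\eta_0$ be its least point that is at least $5X$. Consider the points
\[
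\eta_b=\eta_0+bJw,\qquad b=0,1,2,\ldots,
\]
that do not exceed $17X$. For each of them there is a unique integer $e_b$ such that
\begin{equation}\label{eq:eb}
e_b\equiv b\pmod{8E}\qquad\text{and}\qquad J\theta(\eta_b)-4E\leq e_b<J\theta(\eta_b)+4E .
\end{equation}
This integer is positive, because $J\theta(\eta_b)\geq Jm>4E$. For $0\leq j<J$, put
\begin{equation}\label{eq:run}
f(\eta_b+jw)=FT\sigma(e_b)+Q\left(\left\lfloor\frac{\eta_b^h}{Q}\right\rfloor+\left\lfloor\frac{je_b}{J}\right\rfloor\right).
\end{equation}
We have $0\leq FT\sigma(e_b)<Q$ and $j\,|e_b/J-\theta(\eta_b)|\leq 4E$. Hence~\eqref{eq:error2} follows from~\eqref{eq:taylor}.

\subsubsection*{The exact progressions}
For $0\leq t<T$ and $d\in\{d_t,d_t+6\}$, consider the interval
\[
I(t,d)=\left\{\xi>0:\frac d{k_t}\leq\theta(\xi)<\frac d{k_t}+\frac1{4m^2}\right\}.
\]
On this interval $m<\theta(\xi)<3m+2$. Since $\theta(X)\leq m$ and $\theta(4X)\geq 10m/3$, it is contained in $[X,4X]$. Moreover, $\theta'(\xi)=(h-1)\theta(\xi)/\xi\leq 4hm/X$ on $I(t,d)$, and so the length of $I(t,d)$ is at least
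\begin{equation}\label{eq:length}
\frac{X}{16hm^3}.
\end{equation}
The fractions $d_t/k_t$ are reduced and distinct, and their denominators are at most $2m$. Any two of them differ by at least $1/(4m^2)$. Thus the intervals $I(t,d_t)$ are pairwise disjoint. For the same reason, the intervals $I(t,d_t+6)$ are pairwise disjoint. We allot $r_0$ of the remaining $2r_0$ tracks to the first family of intervals, and the other $r_0$ to the second.

A {\em block} for $(t,d)$ is a set
\[
\{\xi+ik_tw: i\in\Z,\ |i|\leq S\}
\]
that is contained in $I(t,d)$ and in one of the tracks allotted to it. We call $\xi$ the {\em center} of the block. Any $k_t(2S+1)$ consecutive points of such a track in $I(t,d)$ can be partitioned into $k_t$ blocks. By~\eqref{eq:length}, each track provides at least $X/(96hm^3S)$ disjoint blocks. By~\eqref{eq:sizes}, the number of disjoint blocks for $(t,d)$ is therefore at least
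\[
\frac{r_0X}{96hm^3S}=\frac{12hX}{Em^4}\geq\frac{2R}{E}.
\]

Let $Z_d$ be the set of integers $z$ with $0\leq z<R$ such that, in the expansion of $z$ in base $E$, the coefficient of $E^d$ is $0$ or $E-1$. Since $d<4m^2$, the number $E^{d+1}$ divides $R$, and so $Z_d$ has exactly $2R/E$ elements. We can thus assign a block for $(t,d)$ to every triple $(t,d,z)$ with $z\in Z_d$, in such a way that all of the assigned blocks are disjoint. If the block assigned to $(t,d,z)$ has center $\xi$, put
\begin{equation}\label{eq:block}
f(\xi+ik_tw)=F(t+Tz)+Q\left(\left\lfloor\frac{\xi^h}{Q}\right\rfloor+id\right)
\qquad\text{for } |i|\leq S .
\end{equation}
We have $0\leq F(t+Tz)<Q$ and
\[
|i|\,|d-k_t\theta(\xi)|\leq\frac{Sk_t}{4m^2}\leq\frac{S}{2m}\ll E .
\]
Again~\eqref{eq:error2} follows from~\eqref{eq:taylor}. The function $f$ is now defined, and it satisfies~\eqref{eq:error}.

\subsubsection*{The choice of two progressions}
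Let $(8X)^h\leq N\leq(16X)^h$. Subtract from $N$ a sum of $h-2$ values from the first family, chosen so that the remainder $N'$ is divisible by $F$. We must show that $N'$ is a sum of two values of $f$.

Since $h-1\leq 2^{h-2}$, for $X\leq\xi\leq4X$ we have
\[
N'-\xi^h\geq\left(8^h-(h-1)4^h\right)X^h\geq\tfrac34(8X)^h\geq(6X)^h .
\]
The function
\[
\zeta(\xi)=\left(N'-\xi^h\right)^{1/h}
\]
therefore maps $[X,4X]$ into $[6X,16X]$, and
\begin{equation}\label{eq:range}
5m\leq\theta(\zeta(\xi))\leq16^{h-1}m .
\end{equation}
The derivative of $\theta(\zeta(\xi))$ is $-\theta'(\xi)\,\xi/\zeta(\xi)$, and $\xi<\zeta(\xi)$. It follows that
\begin{equation}\label{eq:lip}
0\leq\theta(\zeta(\xi))-\theta(\zeta(\xi'))\leq\theta(\xi')-\theta(\xi)
\qquad\text{for } X\leq\xi\leq\xi'\leq4X .
\end{equation}

Write
\[
N'=F(t+Tv),\qquad 0\leq t<T,\quad v\in\N_0 .
\]
Let $\theta_0$ and $\theta_1$ be the values of $\theta(\zeta(\xi))$ at the left endpoints of $I(t,d_t)$ and $I(t,d_t+6)$, respectively. By~\eqref{eq:lip},
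\[
0\leq\theta_0-\theta_1\leq 6/k_t\leq 6/m .
\]
By~\eqref{eq:range} and Lemma~\ref{lem:two}, one of the pairs $(\theta_0,d_t)$ and $(\theta_1,d_t+6)$ is not resonant. Denote this pair by $(\theta_*,d)$.

Since $J\geq32d$, Lemma~\ref{lem:many} shows that the interval $[J\theta_*-E,J\theta_*+E)$ contains at least $E$ integers that are $d$-complete. They are consecutive terms of the sequence of positive $d$-complete integers, so $\sigma_d$ takes each of the values $0,1,\ldots,E-1$ on them. Choose among them an integer $e$ for which $\sigma_d(e)$ is the coefficient of $E^d$ in the expansion of $v$ in base $E$. Define $z$ by
\begin{equation}\label{eq:z}
z\equiv v-\sigma(e)\pmod R,\qquad 0\leq z<R .
\end{equation}
The numbers $v$ and $\sigma(e)$ have the same coefficient of $E^d$. Hence $z$ is congruent modulo $E^{d+1}$ to an integer of absolute value less than $E^d$, and so $z\in Z_d$. Let $\xi$ be the center of the block assigned to $(t,d,z)$, and let $\zeta=\zeta(\xi)$. This block will be our exact progression.

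The points $\eta_b$ with $b\equiv e\pmod{8E}$ are spaced $8EJw$ apart, and $6X\leq\zeta\leq16X$. One of these points therefore satisfies
\begin{equation}\label{eq:eta}
\zeta\leq\eta_b<\zeta+8EJw\leq 17X .
\end{equation}
Since $\xi\in I(t,d)$, inequality~\eqref{eq:lip} gives $|\theta(\zeta)-\theta_*|\leq1/(4m^2)=32/J$. By~\eqref{eq:taylor} we have $|\theta(\eta_b)-\theta(\zeta)|\leq1/J$. Thus
\[
|J\theta(\eta_b)-e|\leq 1+32+E<4E,
\]
and~\eqref{eq:eb} shows that $e_b=e$. Our rounded progression will be the one that starts at $\eta_b$.

\subsubsection*{The representation}
By~\eqref{eq:z}, the integer
\[
N'-F(t+Tz)-FT\sigma(e)=FT\left(v-z-\sigma(e)\right)
\]
is divisible by $Q$. It follows from~\eqref{eq:run} and~\eqref{eq:block} that there is an integer $u$ such that
\[
N'-f(\xi)-f(\eta_b+jw)=Q\left(u-\lfloor je/J\rfloor\right)\qquad\text{for } 0\leq j<J .
\]
Because $e$ is $d$-complete, we can choose $j$ so that the right side is $Qid$ for some integer $i$.

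It remains to bound $i$. Recall that $N'=\xi^h+\zeta^h$. From~\eqref{eq:block}, \eqref{eq:run}, and~\eqref{eq:eta} we obtain
\[
|f(\xi)-\xi^h|\leq Q,\qquad |f(\eta_b+jw)-\eta_b^h|\leq(1+e)Q,
\]
and
\[
0\leq\eta_b^h-\zeta^h\leq 8EJQ\,\theta(\eta_b)\leq 8\cdot17^{h-1}EJmQ .
\]
Also, $2+e\leq 2+16^{h-1}Jm+E\leq17^{h-1}EJm$. Since $d>2m^2=J/64$, we conclude that
\[
|i|\leq\frac{9\cdot17^{h-1}EJm}{d}\leq576\cdot17^{h-1}Em\leq S .
\]
The point $\xi+ik_tw$ therefore belongs to the block with center $\xi$, and~\eqref{eq:block} gives
\[
N'=f(\xi+ik_tw)+f(\eta_b+jw). \qedhere
\]
\end{proof}

The number $r$ of tracks does not grow with $L$. This allows us to combine the finite constructions into a single sequence with a fixed leading coefficient.

\begin{theorem}\label{thm:main}
For every integer $h\geq2$ there is a number $\lambda_0(h)>0$ with the following property. If $0<\lambda\leq\lambda_0(h)$ and $\mu$ is real, then there is a basis $A=\{a_1<a_2<\cdots\}$ of order $h$ such that
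\[
a_n=\lambda n^h+\mu n^{h-1}+O\left(n^{h-1}\left(\frac{\log\log n}{\log n}\right)^{1/4}\right)
\]
as $n\to\infty$.
\end{theorem}

\begin{proof}
We take $\lambda_0(h)=(5r+1)^{-h}$. Implied constants may now depend also on $\lambda$ and $\mu$. Let
\[
\rho=\lambda^{1/h},\qquad g=\lfloor1/\rho\rfloor,\qquad w=\rho g,\qquad
\xi_n=\rho\left(n+\frac{\mu}{h\lambda}\right).
\]
Then $g\geq5r+1$ and $1/2\leq w\leq1$, and
\[
\xi_n^h=\lambda n^h+\mu n^{h-1}+O\left(n^{h-2}\right).
\]
The residue classes of $n$ modulo $g$ partition the set $\{\xi_n:n\in\Z\}$ into $g$ tracks with difference $w$.

For each sufficiently large integer $\nu$, let $s$ be the least nonnegative residue of $\nu$ modulo 5. Apply Proposition~\ref{prop:finite} with $X=2^\nu$ to the tracks given by
\[
n\equiv sr+1,\ sr+2,\ \ldots,\ sr+r\pmod g .
\]
Two values of $\nu$ that are incongruent modulo 5 use different tracks. Two distinct values that are congruent modulo 5 use disjoint intervals $[2^\nu,2^{\nu+5})$. Thus every point $\xi_n$ receives at most one value. For $n\geq 1$, let $c_n$ be this value if there is one, and let $c_n=\lfloor\xi_n^h\rfloor$ otherwise. If $X\leq\xi_n<32X$, then $X\ll n\ll X$. Hence~\eqref{eq:error} gives
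\begin{equation}\label{eq:cn}
c_n=\lambda n^h+\mu n^{h-1}+O\left(n^{h-1}\left(\frac{\log\log n}{\log n}\right)^{1/4}\right).
\end{equation}
It follows that $c_{n+1}-c_n\sim h\lambda n^{h-1}$. Choose $n_0$ such that the integers $c_n$ are positive and strictly increasing for $n\geq n_0$.

The intervals $[(8\cdot2^\nu)^h,(16\cdot2^\nu)^h]$ cover all large integers, and the indices $n$ used at stage $\nu$ tend to infinity with $\nu$. No index divisible by $g$ is ever used. Therefore there is a positive integer $N_0$ such that every integer $N>N_0$ is a sum of $h$ terms $c_n$ with $n\geq n_0$ and $g\nmid n$. The set
\[
A'=\{0,1,\ldots,N_0\}\cup\{c_n:n\geq n_0\}
\]
is then a basis of order $h$.

Finally, we correct the numbering. There is an integer $\kappa$ such that $c_n$ is the $(n+\kappa)$th element of $A'$ for all large $n$. If $\kappa\leq0$, adjoin to $A'$ any $|\kappa|$ nonnegative integers that it does not contain. If $\kappa>0$, delete $\kappa$ elements $c_n>N_0$ with $n\geq n_0$ and $g\mid n$. In both cases the resulting set $A$ is a basis of order $h$, and $a_n=c_n$ for all large $n$. The theorem follows from~\eqref{eq:cn}.
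\end{proof}

\section{Open problems}

We do not know whether a power of $n$ can be saved. Is there a basis of order $h$ with
\[
a_n=\lambda n^h+O\left(n^{h-1-\delta}\right)
\]
for some $\lambda>0$ and $\delta>0$? Our construction spends a digit on every difference $d$, and so~\eqref{eq:digits} limits the saving to a power of $\log n$.

Nathanson~\cite{nath-cassels} has also asked about the error term $O(n^{h-2})$. For $h\geq3$ this question remains open. For $h=2$, even $a_n=\lambda n^2+o(\log n)$ is impossible for an asymptotic basis. It would place $N/\lambda$ within $o(\log N)$ of a sum of two squares for every large integer $N$. But Richards~\cite{richards} proved that the sums of two squares $s_1<s_2<\cdots$ satisfy
\[
\limsup_{n\to\infty}\frac{s_{n+1}-s_n}{\log s_n}\geq\frac14 .
\]

Another problem is to determine the values of $\lambda$ that can occur in~\eqref{eq:problem}. If $a_n\sim\lambda n^h$, then the number of multisets of $h$ elements of $A$ with sum at most $x$ is asymptotic to $\Gamma(1+1/h)^hx/(\lambda\, h!)$. An asymptotic basis must therefore have
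\[
\lambda\leq\frac{\Gamma(1+1/h)^h}{h!}.
\]
The number $\lambda_0(h)$ obtained above is much smaller than this, and we have not tried to optimize it.

\section*{Appendix}

This appendix contains the three counting arguments that were postponed.

\subsection*{Proof of Lemma~\ref{lem:many}}
The interval $[J\theta-E,J\theta+E)$ contains exactly $2E$ integers. Consider the reduced fractions $a/q$ that satisfy~\eqref{eq:near} for at least one integer $e$ in this interval. If there are none, then all $2E$ integers are $d$-complete, by Lemma~\ref{lem:complete}. Otherwise, list the fractions as
\[
\frac{u_1}{q_1}<\cdots<\frac{u_n}{q_n},
\]
and let $x_i=Jdu_i/q_i$. We have $|J\theta-x_i|\leq E+d/q_i$, that is,
\[
|q_i\theta-u_id|\leq\frac{q_iE}{J}+\frac dJ .
\]
If $q_i\leq J/E$, then the right side is at most 2, and $(\theta,d)$ is resonant. Hence $q_i>J/E$ for all $i$, and
\[
\frac d{q_i}<\frac{dE}J\leq\frac E{32}.
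\]
In particular, $x_n-x_1\leq3E$. Since $q_{i+1}<2d$, we also have
\[
x_{i+1}-x_i\geq\frac{Jd}{q_iq_{i+1}}\geq\frac{J}{2q_i}\geq\frac{16d}{q_i}
\]
for $1\leq i<n$. Adding these inequalities, we obtain
\[
\sum_{i=1}^n\frac d{q_i}\leq\frac{3E}{16}+\frac E{32}=\frac{7E}{32}.
\]
The number of integers within $d/q_i$ of $x_i$ is at most $2d/q_i+1\leq4d/q_i$. By Lemma~\ref{lem:complete}, at most $7E/8$ of the $2E$ integers fail to be $d$-complete.
\hfill$\Box$

\subsection*{Proof of Lemma~\ref{lem:two}}
Suppose that both pairs are resonant. For $i=0,1$ there are integers $u_i$ and $q_i$ such that
\[
1\leq q_i\leq J/E\qquad\text{and}\qquad|q_i\theta_i-u_i(d+6i)|\leq2 .
\]
Since $q_i\theta_i\geq5$ and $d>2m^2$, we have
\[
1\leq u_i\leq\frac{2q_i\theta_i}{2m^2}\leq\frac{128\cdot16^h\,m}{E}=\frac L2
\]
and
\begin{equation}\label{eq:approx}
\left|\frac{d+6i}{\theta_i}-\frac{q_i}{u_i}\right|\leq\frac{2}{u_i\theta_i}\leq\frac2{\theta_1}.
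\end{equation}
On the other hand,
\[
\frac{d+6}{\theta_1}-\frac d{\theta_0}=\frac1{\theta_1}\left(6+\frac{d(\theta_0-\theta_1)}{\theta_0}\right),
\]
where
\[
0\leq\frac{d(\theta_0-\theta_1)}{\theta_0}\leq\frac{3m^2\cdot(6/m)}{5m}<4 .
\]
Combining this with~\eqref{eq:approx}, we find that
\[
0<\frac2{\theta_1}\leq\frac{q_1}{u_1}-\frac{q_0}{u_0}\leq\frac{14}{\theta_1}<\frac3m .
\]
But two distinct fractions with denominators at most $L/2$ differ by at least $4/L^2=4/m$. This is a contradiction.
\hfill$\Box$

\subsection*{Proof of Lemma~\ref{lem:pairs}}
There are $m^3$ pairs $(k,d)$ in the given ranges. A pair is excluded only if some prime $p\leq2m$ divides both $k$ and $d(d+6)$. Let $\omega_p$ be the number of roots of $d(d+6)$ modulo $p$. Then $\omega_2=\omega_3=1$, and $\omega_p=2$ for $p\geq5$. The prime $p$ excludes at most
\[
\omega_p\left(\frac mp+1\right)\left(\frac{m^2}p+1\right)=\frac{\omega_pm^3}{p^2}+O\left(\frac{m^2}p\right)
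\]
pairs. Moreover,
\[
\sum_p\frac{\omega_p}{p^2}\leq\frac14+\frac19+\sum_{\substack{n\geq5\\ n\text{ odd}}}\frac{2}{(n-1)(n+1)}=\frac{11}{18}.
\]
Therefore $T\geq 7m^3/18-O(m^2\log m)$, which exceeds $m^3/3$ when $m$ is large.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{blomer}
V.~Blomer, \emph{Thin bases of order $h$}, J. Number Theory \textbf{98} (2003), 34--46.

\bibitem{cassels}
J.~W.~S. Cassels, \emph{\"Uber Basen der nat\"urlichen Zahlenreihe}, Abh. Math. Sem. Univ. Hamburg \textbf{21} (1957), 247--257.

\bibitem{ghhp}
G.~Grekos, L.~Haddad, C.~Helou, and J.~Pihko, \emph{Variations on a theme of Cassels for additive bases}, Int. J. Number Theory \textbf{2} (2006), no.~2, 249--265.

\bibitem{hofmeister}
G.~Hofmeister, \emph{Thin bases of order two}, J. Number Theory \textbf{86} (2001), no.~1, 118--132.

\bibitem{jia-shen}
X.~Jia and J.~Shen, \emph{Nathanson's deletion problem and bases for finite cyclic groups}, preprint, arXiv:2612.35261.

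\bibitem{lll}
S.~Li, Y.~Li, and G.~Luo, \emph{Asymptotically optimal difference bases in finite abelian groups}, preprint, arXiv:2612.50646.

\bibitem{nath-problems}
M.~B. Nathanson, \emph{Problems in additive number theory, III: Thematic seminars at the Centre de Recerca Matem\`atica}, 2008, arXiv:0807.2073.

\bibitem{nath-cassels}
M.~B. Nathanson, \emph{Cassels bases}, 2009, arXiv:0905.3144.

\bibitem{raikov}
D.~Raikov, \emph{\"Uber die Basen der nat\"urlichen Zahlenreihe}, Mat. Sbornik (N.S.) \textbf{2(44)} (1937), 595--597.

\bibitem{richards}
I.~Richards, \emph{On the gaps between numbers which are sums of two squares}, Adv. in Math. \textbf{46} (1982), 1--2.

\bibitem{rohrbach}
H.~Rohrbach, \emph{Ein Beitrag zur additiven Zahlentheorie}, Math. Z. \textbf{42} (1937), 1--30.

\bibitem{stohr}
A.~St\"ohr, \emph{Eine Basis $h$-ter Ordnung f\"ur die Menge aller nat\"urlichen Zahlen}, Math. Z. \textbf{42} (1937), 739--743.

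\end{thebibliography}

\end{document}
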